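\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[proposition]{Condition}
\newtheorem{example}[proposition]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\tCC}{\tilde{\mathbb{C}}}
\newcommand{\dto}{\rightsquigarrow}
\newcommand{\pto}{\xrightarrow{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|_\infty}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of weak convergence of the empirical copula process
under Segers' condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Segers' theorem on the empirical copula process is derived, in every
dimension and under its original hypothesis, from one pathwise inequality.
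The process is compared with its linearization at the intermediate point
supplied by the mean value theorem. The partial derivatives of the copula
then agree exactly, so that their behavior near the boundary needs no
separate estimate. Neither asymptotics of quantile processes nor the
functional delta method is used. Under Segers' second-order condition, the
same inequality also gives the almost sure rate in Stute's representation.
\end{abstract}

\section{Introduction}

Many rank-based procedures for studying dependence are functionals of the
empirical copula, and their large-sample theory rests on a limit theorem for
that estimator. Early versions of the theorem, such as those in Stute
\cite{stute}, Fermanian, Radulovi\'c and Wegkamp \cite{frw} and Tsukahara
\cite{tsukahara}, ask for smoothness of the copula up to the boundary of the
unit cube. Segers \cite{segers} showed that it is enough for the $j$th
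partial derivative to be continuous where the $j$th coordinate differs from
$0$ and $1$. This covers most families in common use, but it allows
derivatives that are not uniformly continuous.

\begin{example}[Clayton copula]\label{ex:clayton}
The copula $C(u) = u_1u_2/(u_1+u_2-u_1u_2)$ has partial derivative
$\dot C_1(u) = u_2^2/(u_1+u_2-u_1u_2)^2$, which is continuous where $u_1>0$.
Yet $\dot C_1(s,s) - \dot C_1(s,0) \to 1/4$ as $s \downarrow 0$.
\end{example}

Consider an independent sample $X_1,\ldots,X_n$ from a distribution on
$\mathbb{R}^d$ with copula $C$ and continuous marginal distribution functions
$F_1,\ldots,F_d$. Write $F_n$ for its empirical distribution function and
$F_{nj}^{-1}(s)=\inf\{x\in\mathbb{R} : F_{nj}(x)\ge s\}$ for the inverse of
the $j$th margin of $F_n$. The empirical copula of Deheuvels \cite{deheuvels}
and the empirical copula process are
\[
  C_n(u) = F_n\bigl(F_{n1}^{-1}(u_1),\ldots,F_{nd}^{-1}(u_d)\bigr),
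  \qquad \CC_n(u) = \sqrt n\,\{C_n(u)-C(u)\}, \qquad u\in[0,1]^d .
\]
The main result of \cite{segers}, Proposition~3.1 there, says that $\CC_n$ is
uniformly close to a linear transform $\tCC_n$ of the ordinary empirical
process, and hence has a Gaussian limit $\CC$.

Two lines of proof are available. Segers \cite{segers} applies the mean value
theorem to $C$ between $u$ and the vector of empirical quantiles, obtaining
derivatives $\dot C_j(w)$ at an intermediate point $w$. Two tasks then remain.
The first is to linearize the quantile processes, for which he invokes the
Bahadur--Kiefer theorem \cite{kiefer}. The second is to replace $\dot C_j(w)$
by $\dot C_j(u)$. Because of cases like Example~\ref{ex:clayton}, this is done
by cutting the cube into a central part and two boundary strips, with a
different estimate for the center and for the strips. B\"ucher and Volgushev
\cite{bv} instead prove that the map sending a distribution function to its
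copula is Hadamard differentiable, and apply the functional delta method. They
factor the map into three. The first task becomes the differentiability of
inversion, and the second is handled by the same cut, followed by a discussion
of the faces of the cube. For extensions of that approach, see B\"ucher,
Segers and Volgushev \cite{bsv} and Neumeyer and Omelka \cite{no}.

This note shows that both tasks can be omitted. We compare $\CC_n(u)$ with
$\tCC_n(w)$ rather than with $\tCC_n(u)$. The coefficients $\dot C_j(w)$ are
then the same on both sides, and by the very definition of a quantile the
difference is bounded by oscillations of the ordinary empirical process. The
passage from $\tCC_n(w)$ to $\tCC_n(u)$ is free, because $\tCC_n$ converges to
a continuous process. Thus the continuity of $\CC$, which in \cite{segers}
motivates the smoothness condition, is what proves the theorem. The initial
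decomposition and the use of the mean value theorem are taken from
\cite{segers}. The two-sided quantile inequality is classical and is also used
in \cite{bv}. What appears to be new is the comparison at $w$ and the
resulting inequality \eqref{eq:key}.

Section~\ref{sec:prelim} fixes notation and states Donsker's theorem, the only
limit theorem for empirical processes on which the main result depends. That
result is proved in Section~\ref{sec:weak}. Section~\ref{sec:rate} and the
Appendix are a supplement, showing that the same inequality also shortens the
proof of the almost sure rate in Proposition~4.2 of \cite{segers}. No result
of \cite{segers} is assumed anywhere.

\section{Preliminaries}\label{sec:prelim}

Put $U_{ij}=F_j(X_{ij})$, so that the vectors $U_i=(U_{i1},\ldots,U_{id})$ are
independent with distribution function $C$. We discard the null event on which
some $U_{ij}$ equals $0$ or $1$ or a coordinate sample has ties. Let $G_n$ be
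the empirical distribution function of $U_1,\ldots,U_n$, let $G_{nj}$ be its
margins, and let $G_{nj}^{-1}(s)=\inf\{t\in[0,1] : G_{nj}(t)\ge s\}$. The
variables $X_{ij}$ and $U_{ij}$ have the same rank in their coordinate
samples, and each of the inequalities $X_{ij}\le F_{nj}^{-1}(s)$ and
$U_{ij}\le G_{nj}^{-1}(s)$ says that this rank is at most $\lceil ns\rceil$.
Therefore
\begin{equation}\label{eq:Cn}
  C_n(u)=G_n\bigl(G_{n1}^{-1}(u_1),\ldots,G_{nd}^{-1}(u_d)\bigr).
\end{equation}

We write $|u|=\max_j|u_j|$ for vectors and $\norm{\cdot}$ for the supremum
norm on the space $\ell^\infty([0,1]^d)$ of bounded functions. Weak
convergence in this space, denoted by $\dto$, is that of van der Vaart and
Wellner \cite{vw}, and probabilities are outer probabilities where necessary.
Let
\[
  \alpha_n=\sqrt n\,(G_n-C),\qquad
  \alpha_{nj}(s)=\alpha_n(1,\ldots,1,s,1,\ldots,1)=\sqrt n\,\{G_{nj}(s)-s\},
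\]
with $s$ in position $j$. Donsker's theorem for multivariate distribution
functions \cite[Examples~2.1.3 and~2.5.4]{vw} states that
$\alpha_n\dto\alpha$, where $\alpha$ is a tight centered Gaussian process with
covariance $C(u\wedge v)-C(u)C(v)$. As $C$ is continuous, $\alpha$ can be
taken to have continuous paths. Its margins $\alpha_j$, defined like
$\alpha_{nj}$, have variance zero at $0$ and $1$, and so vanish there.

The hypothesis is Condition~2.1 of \cite{segers}.

\begin{condition}\label{c:first}
For $j=1,\ldots,d$, the copula $C$ has a continuous partial derivative
$\dot C_j=\partial C/\partial u_j$ on $V_j=\{u\in[0,1]^d : 0<u_j<1\}$.
\end{condition}

A copula is nondecreasing and $1$-Lipschitz in each variable, so
$0\le\dot C_j\le1$ on $V_j$. Outside $V_j$, give $\dot C_j$ arbitrary values
in $[0,1]$. The choice has no effect on the processes
\[
  \tCC_n(u)=\alpha_n(u)-\sum_{j=1}^d\dot C_j(u)\,\alpha_{nj}(u_j),
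  \qquad
  \CC(u)=\alpha(u)-\sum_{j=1}^d\dot C_j(u)\,\alpha_j(u_j).
\]
We repeat two observations from \cite{segers}, with their proofs. First,
$\tCC_n\dto\CC$, since these are the images of $\alpha_n$ and $\alpha$ under
one bounded linear map. Second, $\CC$ has continuous paths. Indeed,
$\dot C_j(u)\alpha_j(u_j)$ is continuous on the relatively open set $V_j$ and
is dominated by $|\alpha_j(u_j)|$, a continuous function that vanishes outside
$V_j$.

Finally, for a bounded function $f$ on $[0,1]^d$ and $a>0$, let
\[
  \omega(f,a)=\sup\{|f(u)-f(v)| : u,v\in[0,1]^d,\ |u-v|\le a\}.
\]
Convergence to a continuous limit entails asymptotic equicontinuity: if
$Z_n\dto Z$ and $Z$ has continuous paths, then
\begin{equation}\label{eq:equi}
  \omega(Z_n,a_n)\pto0 \qquad\text{whenever } a_n\to0 .
\end{equation}
This standard fact holds because
$\limsup_n\Pr\{\omega(Z_n,a_n)\ge\eps\}\le\Pr\{\omega(Z,a)\ge\eps\}$ for all
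$a,\eps>0$ by the portmanteau theorem, and the bound tends to zero as
$a\downarrow0$.

\section{Weak convergence}\label{sec:weak}

\begin{proposition}[Segers \cite{segers}, Proposition~3.1]\label{p:main}
Under Condition~\ref{c:first}, as $n\to\infty$,
\[
  \norm{\CC_n-\tCC_n}\pto0
  \qquad\text{and}\qquad
  \CC_n\dto\CC \quad\text{in } \ell^\infty([0,1]^d).
\]
\end{proposition}

\begin{proof}
Let $\Delta_n=n^{-1/2}\max_j\norm{\alpha_{nj}}$. We claim that
\begin{equation}\label{eq:key}
  \norm{\CC_n-\tCC_n}\le(d+1)\,\omega(\alpha_n,a)+\omega(\tCC_n,a)
  \qquad\text{for every } a>\Delta_n .
\end{equation}
Since $\Delta_n=O_p(n^{-1/2})$, we may take $a=n^{-1/3}$ with probability
tending to one. Both moduli then tend to zero in probability by
\eqref{eq:equi}. This gives the first assertion, and Slutsky's lemma gives the
second.

To prove \eqref{eq:key}, fix $u\in[0,1]^d$ and put $v_j=G_{nj}^{-1}(u_j)$. By
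the definition of the inverse, $G_{nj}(v_j-)\le u_j\le G_{nj}(v_j)$, that is,
\begin{equation}\label{eq:sandwich}
  \alpha_{nj}(v_j-)\le\sqrt n\,(u_j-v_j)\le\alpha_{nj}(v_j),
\end{equation}
where a left limit at $0$ is read as the value at $0$, which is zero. In
particular, $|u-v|\le\Delta_n<a$.

Along the open segment from $u$ to $v$, each coordinate either is constant or
stays in $(0,1)$. By Condition~\ref{c:first}, the continuous function
$t\mapsto C(u+t(v-u))$ on $[0,1]$ can therefore be differentiated on $(0,1)$
by the chain rule in the nonconstant coordinates. By \eqref{eq:Cn} and the
mean value theorem, there is a point $w$ on the segment such that
\[
  \CC_n(u)=\alpha_n(v)+\sqrt n\,\{C(v)-C(u)\}
          =\alpha_n(v)-\sum_{j=1}^d\dot C_j(w)\,\sqrt n\,(u_j-v_j).
\]
Subtract the linearized process \emph{at the point $w$}:
\[
  \CC_n(u)-\tCC_n(w)
  =\bigl\{\alpha_n(v)-\alpha_n(w)\bigr\}
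   -\sum_{j=1}^d\dot C_j(w)\,\bigl\{\sqrt n\,(u_j-v_j)-\alpha_{nj}(w_j)\bigr\}.
\]
As $|v-w|<a$, both ends of \eqref{eq:sandwich} lie within $\omega(\alpha_n,a)$
of $\alpha_{nj}(w_j)$. So each of the $d+1$ expressions in braces is at most
$\omega(\alpha_n,a)$ in absolute value. Since $0\le\dot C_j\le1$ and
$|\tCC_n(w)-\tCC_n(u)|\le\omega(\tCC_n,a)$, inequality \eqref{eq:key} follows.
\end{proof}

The generality of the delta method is not lost. The proof of \eqref{eq:key} is
deterministic and applies to any distribution function $H=C+th$ on $[0,1]^d$,
$t\ne0$, whose margins $H_j$ vanish at $0$. Writing $L$ for the linear map
that sends $\alpha_n$ to $\tCC_n$, it gives
\[
  \Bigl\|\frac{H(H_1^{-1},\ldots,H_d^{-1})-C}{t}-Lh\Bigr\|_\infty
  \le(d+1)\,\omega(h,a)+\omega(Lh,a),\qquad a>|t|\,\norm{h}.
\]
If $t\to0$ and $h$ converges uniformly to a continuous function whose margins
vanish at $0$ and $1$, then the right-hand side, with $a=|t|^{1/2}$, tends to
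zero. This is the Hadamard differentiability established by B\"ucher and
Volgushev \cite[Theorem~2.4]{bv}.

\section{Almost sure rate}\label{sec:rate}

By \eqref{eq:key}, a rate for the two moduli is a rate for $\CC_n-\tCC_n$.
Under the following assumption, which is Condition~4.1 of \cite{segers}, the
second modulus turns out to be at most a constant multiple of the first. This
makes unnecessary the almost sure results on quantile processes, tail
empirical processes and weighted empirical processes that are used in
\cite{segers}.

\begin{condition}\label{c:second}
There is a constant $K$ such that, for all $i,j\in\{1,\ldots,d\}$, the copula
$C$ has a continuous second-order partial derivative $\ddot C_{ij}$ on
$V_i\cap V_j$, satisfying
$|\ddot C_{ij}(u)|\le K/\max\{u_i(1-u_i),\,u_j(1-u_j)\}$ on that set.
\end{condition}

\begin{proposition}\label{p:rate}
Under Conditions~\ref{c:first} and~\ref{c:second},
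\begin{equation}\label{eq:key2}
  \norm{\CC_n-\tCC_n}\le(2+4d+6d^2K)\,\omega(\alpha_n,a)
  \qquad\text{for every } a>\Delta_n .
\end{equation}
Consequently, as in Proposition~4.2 of \cite{segers},
\[
  \norm{\CC_n-\tCC_n}
  =O\bigl(n^{-1/4}(\log n)^{1/2}(\log\log n)^{1/4}\bigr)
  \qquad\text{almost surely.}
\]
\end{proposition}

\begin{proof}
Write $M=\omega(\alpha_n,a)$. Fix $j$ and $u,w\in[0,1]^d$ with $|u-w|\le a$,
and let $m=\min(u_j,1-u_j)$. The point $u_j$ can be reached in
$\lceil m/a\rceil$ steps of length at most $a$ from $0$ or $1$, where
$\alpha_{nj}$ vanishes. Hence $|\alpha_{nj}(u_j)|\le\lceil m/a\rceil M$, and
\[
  |\dot C_j(w)\alpha_{nj}(w_j)-\dot C_j(u)\alpha_{nj}(u_j)|
  \le M+|\dot C_j(w)-\dot C_j(u)|\,\lceil m/a\rceil M .
\]
If $m\le2a$, the right-hand side is at most $3M$. If $m>2a$, every point $x$
of the segment from $u$ to $w$ satisfies $x_j(1-x_j)\ge(m-a)/2\ge m/4$. The
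mean value theorem, applied as before in the nonconstant coordinates, gives
$|\dot C_j(w)-\dot C_j(u)|\le4dKa/m$. As $\lceil m/a\rceil\le3m/(2a)$, the
right-hand side is then at most $(1+6dK)M$. Summing over $j$, we get
$\omega(\tCC_n,a)\le\{1+d(3+6dK)\}M$, and \eqref{eq:key2} follows from
\eqref{eq:key}.

Now let $a_n=n^{-1/2}(\log\log n)^{1/2}$. The Chung--Smirnov law of the
iterated logarithm \cite[page~504]{sw}, applied to each margin, states that
$\limsup_n\Delta_n/a_n=1/\sqrt2$ almost surely. So \eqref{eq:key2} eventually
applies with $a=a_n$, and Lemma~\ref{l:osc} below gives the rate.
\end{proof}

\appendix
\section{Appendix: Oscillations of the empirical process}

The next bound is needed only in Section~\ref{sec:rate}. Bounds of this type
go back to Stute \cite{stute}, and this one is obtained in \cite{segers} from
an exponential inequality for the modulus. A routine grid argument is enough.

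\begin{lemma}\label{l:osc}
Let $a_n=n^{-1/2}(\log\log n)^{1/2}$. For every copula $C$, we have
$\omega(\alpha_n,a_n)=O((a_n\log n)^{1/2})$ almost surely.
\end{lemma}

\begin{proof}
Bernstein's inequality \cite[Lemma~2.2.9]{vw} states that independent centered
variables $Y_i$ with $|Y_i|\le b$ and variances at most $\sigma^2$ satisfy,
for $\lambda>0$,
\[
  \Pr\Bigl(\Bigl|n^{-1/2}\sum_{i=1}^nY_i\Bigr|>\lambda\Bigr)
  \le2\exp\Bigl(-\frac{\lambda^2}{2\sigma^2+2b\lambda/(3\sqrt n)}\Bigr).
\]
Let $x,y\in\{0,1/n,\ldots,1\}^d$ with $|x-y|\le2a_n$. Apply the inequality to
the centered versions of $\ind\{U_i\le x\}-\ind\{U_i\le y\}$. We may take
$b=2$ and, the margins being uniform, $\sigma^2=2da_n$. Put
$\lambda_n=\{10d(d+1)a_n\log n\}^{1/2}$. Since $\lambda_n/\sqrt n=o(a_n)$, the
denominator in the exponent is at most $5da_n$ for large $n$, and then
\[
  \Pr\{|\alpha_n(x)-\alpha_n(y)|>\lambda_n\}\le2n^{-2d-2}.
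\]
There are at most $(n+1)^{2d}$ such pairs. By the Borel--Cantelli lemma,
almost surely all these increments are at most $\lambda_n$ in absolute value
for large $n$.

Given $u,v\in[0,1]^d$ with $|u-v|\le a_n$, round $u$ up to a grid point $x$
and $v$ down to a grid point $y$. Then $|x-y|\le a_n+2/n\le2a_n$ for large
$n$. As $G_n$ is nondecreasing and $C$ is $1$-Lipschitz in each variable,
\[
  \alpha_n(u)-\alpha_n(v)\le\alpha_n(x)-\alpha_n(y)+2d/\sqrt n .
\]
The roles of $u$ and $v$ can be exchanged, so almost surely
$\omega(\alpha_n,a_n)\le\lambda_n+2d/\sqrt n$ for all large $n$.
\end{proof}

\end{document}
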